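\documentclass[reqno, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Non-spherical sets versus lines via the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05D10, 52C10}

\begin{document}

\begin{abstract}
We give a short elementary proof of a theorem of Conlon and F\"uhrer: if $X$ is a finite non-spherical set, then, for some $m$ depending only on $X$, Euclidean space of any dimension can be coloured red and blue so as to avoid both red copies of $X$ and blue $m$-term progressions with unit spacing. The pigeonhole principle takes the place of equidistribution theory.
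\end{abstract}

\maketitle

\section{Introduction}

Write $\EE^n$ for $\RR^n$ with its Euclidean norm $|\cdot|$ and $\ell_m$ for an $m$-term arithmetic progression whose common difference is a unit vector. For finite point sets $X$ and $Y$, the notation $\EE^n \rightarrow (X,Y)$ means that, however $\EE^n$ is coloured red and blue, one can find a red copy of $X$ or a blue copy of $Y$, all copies being isometric. Its negation is written $\EE^n \nrightarrow (X,Y)$.

Questions of this type originate with Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus~\cite{EGMRSS}, who called $X$ \emph{Ramsey} if, for any fixed number of colours, monochromatic copies of $X$ are unavoidable in sufficiently high dimension. They showed that a Ramsey set must be \emph{spherical}, that is, lie on a sphere, and conjectured the converse. This conjecture was recently disproved in~\cite{Pal}, and an algebraic classification of the Ramsey sets has been announced in~\cite{OAI}.

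Conlon and Fox~\cite{CF19} showed, assuming the axiom of choice, that $X$ fails to be Ramsey exactly when there is a finite set $Y$ with $\EE^n \nrightarrow (X,Y)$ for all $n$. Conlon and Wu~\cite{CW} conjectured that $Y$ can always be taken to be some $\ell_m$ and singled out the case where $X$ is non-spherical. That case was settled by Conlon and F\"uhrer~\cite{CFu}, and our purpose is to give a simpler proof of their result.

\begin{theorem}[Conlon--F\"uhrer] \label{thm:main}
If $X$ is a finite set which is not spherical, then there is a positive integer $m$ for which $\EE^n \nrightarrow (X,\ell_m)$ holds in every dimension $n$.
\end{theorem}

Much is known when $X=\ell_3$. Here Conlon and Wu~\cite{CW} obtained $m=10^{50}$, F\"uhrer and T\'oth~\cite{FT} $m=1177$ and Currier, Moore and Yip~\cite{CMY} $m=20$, while Leung and Yip~\cite{LY} showed that $m=22$ works for every dilate of $\ell_3$. For general $X$, the only proof we know of is the original one. It starts from a linear equation for the squared norms of the points in a copy of $X$, rewrites the coefficients in a basis over $\mathbb{Q}$ and then bounds the discrepancy of a quadratic sequence in a torus, using a uniform form of Weyl's theorem and the Erd\H{o}s--Tur\'an--Koksma inequality.

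We start from the same equation and, as in~\cite{CFu}, colour $x$ red when certain multiples of $|x|^2$ are all close to integers. However, by choosing the scale of the colouring suitably, we can find a red point in every long progression directly. No basis, irrationality condition, exponential sum or discrepancy estimate is needed. Instead, we apply one statement about linear sequences twice, first to adjust the slope of a quadratic and then to adjust its value.

This statement, Lemma~\ref{lem:step} below, is a weak relative of Kronecker's theorem and is proved by Dirichlet's box argument. Adjusting first the slope and then the value is an idea familiar from the skew shifts studied by Furstenberg~\cite{Fur}, and Kova\v{c} and Santos Sep\v{c}i\'c~\cite[Section~5]{KS} used an elementary version of it, for a single quadratic modulo one, in a different problem. The way we fix the scale is akin to the matching of spacings in~\cite[Section~2.3]{LY}, with an approximate period in place of an exact one. Our contribution is to make these ideas work for several real coefficients at once, whatever the rational relations between them. The proof assumes none of the results cited above.

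\section{Proof of Theorem~\ref{thm:main}}

\subsection{The construction}

Let $X=\{p_1,\dots,p_s\}$ and identify its affine hull with $\EE^d$. We first recall the proof of an observation of Erd\H{o}s et al.~\cite[Lemma~14]{EGMRSS}. The vector $(|p_i|^2)_{i=1}^s$ lies outside the subspace
\[
W=\bigl\{(2\langle z,p_i\rangle+\rho)_{i=1}^s : z\in\RR^d,\ \rho\in\RR\bigr\}
\]
of $\RR^s$, as otherwise all the $p_i$ would be at the same distance from some $z$. Hence, some linear functional, with coefficients $c_1,\dots,c_s$, say, is $1$ on this vector and $0$ on $W$. Any copy of $X$ in any $\EE^n$ has the form $x_i=y+Up_i$ with $U$ a linear isometric embedding, and the differences $|x_i|^2-|p_i|^2=2\langle U^{T}y,p_i\rangle+|y|^2$ form a vector in $W$. Every copy therefore satisfies
\begin{equation} \label{eq:X}
\sum_{i=1}^s c_i|x_i|^2=1.
\end{equation}

For $t\in\RR$, define
\[
\|t\|=\max_{1\le i\le s}\dist(c_it,\ZZ).
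\]
Then $\|t+u\|\le\|t\|+\|u\|$ and $\|kt\|\le|k|\,\|t\|$ for all $t,u\in\RR$ and $k\in\ZZ$. Our one lemma provides a step which is short in this sense, yet leads from any starting point to near zero in boundedly many moves.

\begin{lemma} \label{lem:step}
For every $\eps>0$, there are a real number $a>1$ with $\|a\|<\eps$ and a positive integer $K$ such that every $t\in\RR$ satisfies $\|t+ka\|<\eps$ for some integer $k$ with $|k|\le K$.
\end{lemma}

\begin{proof}
Cut $[0,1)^s$ into finitely many cubes of side less than $\eps/3$ and sort the real numbers $t$ into classes according to the cube containing $(c_1t,\dots,c_st)$ modulo one. Fix $\delta>0$ with $\delta\max_i|c_i|<\eps/3$ and then a positive integer $K$ such that $[-K\delta,K\delta]$ meets every non-empty class. Given $t$, take $u$ in this interval from the class of $-t$ and an integer $k$ with $|k|\le K$ and $|k\delta-u|\le\delta$. Then
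\[
\|t+k\delta\|\le\|t+u\|+\|k\delta-u\|<2\eps/3.
\]
If we instead use cubes of side less than $\eps/(3K)$, the pigeonhole principle gives two distinct integers in the same class, whose difference $q\ge1$ has $\|q\|<\eps/(3K)$. Now $a=q+\delta$ works, since $\|a\|\le\|q\|+\|\delta\|<\eps$ and $\|t+ka\|\le\|t+k\delta\|+K\|q\|<\eps$.
\end{proof}

Set $\eps=1/(20s)$. Let $(b,K)$ be the pair given by Lemma~\ref{lem:step} for $\eps$ and let $(a,J)$ be the pair it gives for $\eps/K^2$. Since $a>1$, repeated division by $4$ yields a positive integer $D$, a power of two, with
\[
\lambda:=a/D^2\in[1/5,4/5).
\]
Put $m=2D(J+K)+1$, noting that all of these choices depend only on $X$. The red points of $\EE^n$ will be those $x$ with
\[
\bigl\|\lambda|x|^2\bigr\|<4\eps,
\]
and all other points will be blue.

\subsection{No red copy of $X$}

If a copy $x_1,\dots,x_s$ of $X$ were red, then multiplying~\eqref{eq:X} by $\lambda$ would give
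\[
\dist(\lambda,\ZZ)\le\sum_{i=1}^s\dist\bigl(c_i\lambda|x_i|^2,\ZZ\bigr)<4s\eps=\frac15,
\]
which is impossible for $\lambda\in[1/5,4/5)$.

\subsection{No blue copy of $\ell_m$}

A copy of $\ell_m$ with midpoint $w$ and unit common difference $v$ contains $w+jDv$ for every integer $j$ with $|j|\le J+K$. The colour of this point is determined by
\[
P(j):=\lambda|w+jDv|^2=aj^2+2\beta j+\gamma,
\]
where $\beta=\lambda D\langle w,v\rangle$ and $\gamma=\lambda|w|^2$. We first move to a place where the slope of $P$ behaves like $b$: by the choice of $(a,J)$, there is an integer $j$ with $|j|\le J$ and
\[
\|\beta-b/2+ja\|<\eps/K^2.
\]
We then follow that slope: by the choice of $(b,K)$, there is an integer $k$ with $|k|\le K$ and
\[
\|P(j)+kb\|<\eps.
\]
Since $\|a\|<\eps/K^2$, the identity
\[
P(j+k)=\bigl(P(j)+kb\bigr)+2k\bigl(\beta-b/2+ja\bigr)+k^2a
\]
now gives
\[
\|P(j+k)\|<\eps+2K\cdot\frac{\eps}{K^2}+K^2\cdot\frac{\eps}{K^2}\le4\eps.
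\]
Thus, $w+(j+k)Dv$ is a red point of our copy of $\ell_m$, completing the proof of Theorem~\ref{thm:main}. \qed

\end{document}
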